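\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\title{Twisted diagonals and $D$-finite series modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Let $p$ be a prime and $a$ a positive integer.
We determine which power series over $\mathbf Z/p^a$, in any number of variables, lift to $D$-finite series with coefficients in $\mathbf Z_p$.
They are the series whose coefficients are produced by a finite automaton with advice, and the advice may be completely arbitrary.
This extends the theorems of Christol, Furstenberg and Denef--Lipshitz from algebraic equations to linear differential equations.
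The lift is explicit: it is the diagonal of a product of polynomials raised to $p$-adic exponents, and the digits of the exponents are the advice.
It follows that every $D$-finite series over $\mathbf Z_p$ is a uniform limit of such diagonals.
In one variable, when the exponents are algebraic, we obtain a lift with coefficients in $\mathbf Z$.

\tableofcontents

\section*{Introduction}

A class of power series is well understood when it can be described in three ways: by the equations that its members satisfy, by a machine that produces their coefficients, and by a formula.
Going from the equations to the machine yields obstructions.
Going back shows that there are no others.

The model is the class of algebraic series.
A series in $\mathbf F_p[[z]]$ is algebraic if and only if its $n$-th coefficient is computed by a finite automaton from the digits of $n$ in base $p$ (Christol, \cite{Christol79}), if and only if it is the diagonal of a rational function (Furstenberg, \cite{Furstenberg67}).
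Denef and Lipshitz showed in \cite{DenefLipshitz87} that, in any number of variables, the automatic series over $\mathbf Z/p^a$ are the reductions of the algebraic series over $\mathbf Z_p$, and also those of the diagonals of rational functions.
Effective and quantitative forms of these results are found in \cite{RowlandYassawi15}, \cite{ABC26} and \cite{Shvets26}.

The next class is that of $D$-finite series, the solutions of linear differential equations with polynomial coefficients.
In one variable, they are the generating series of the $P$-recursive sequences (\cite{Stanley80}).
Their reductions are much less well known.
Christol conjectured that a $D$-finite series with integer coefficients and positive radius of convergence is the diagonal of a rational function, and hence automatic modulo almost all primes (\cite{Christol90}; see \cite{CarusoFurnsinn26} for the state of this conjecture).
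Such a statement cannot hold for all $D$-finite series over $\mathbf Z_p$, since $(1+z)^\alpha$ is automatic modulo $p$ only when $\alpha \in \mathbf Z_p$ is rational (\cite{MendesPoorten86}).
On the other hand, not everything occurs.
Garrabrant and Pak proved in \cite{GarrabrantPak17} that the parities of a $P$-recursive sequence of integers omit some finite word, and they asked for sharper restrictions.
Their obstruction has been used to show that certain counting sequences of group theory are not $P$-recursive (\cite{GarrabrantPak17}, \cite{Bodart24}).
This leaves the problem of finding all the obstructions, that is, of describing the reductions of $D$-finite series.
The aim of this article is to solve it over $\mathbf Z_p$.

More precisely, the \emph{sections of level $k$} of a sequence $u$ are the sequences $n \mapsto u(p^kn + r)$ with $0 \leq r < p^k$.
A sequence is automatic when it has finitely many sections altogether.
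We say that it has \emph{finite width} when the number of sections of level $k$ is bounded independently of $k$.
This means that $u$ is computed by a finite automaton which reads, next to the digits of $n$, a fixed infinite word called the \emph{advice}.
Our main result, theorem \ref{main}, says that a series over $\mathbf Z/p^a$ lifts to a $D$-finite series over $\mathbf Z_p$ if and only if it has finite width.
Moreover, the lift can be chosen to be a \emph{twisted diagonal}, that is, the diagonal of a product
$$
P \, Q_1^{\alpha_1} \cdots Q_t^{\alpha_t}
$$
where $P$ and the $Q_i$ are polynomials over $\mathbf Z$, $Q_i(0) = 1$ and $\alpha_i \in \mathbf Z_p$.
Thus, once $p$-adic exponents are allowed, the conclusion of Christol's conjecture holds modulo every prime power, with no growth condition.

The substance of the theorem is the construction of the lift, and it can be described in a few words.
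We attach a monomial $y_s$ to each state $s$ of the automaton, and we form a polynomial $Q$ in which a transition from $s$ to $s'$ appears with the factor $y_{s'}^p/y_s$.
Modulo $p$, the series $Q^{1/(1-p)}$ is the product of all the $Q^{p^k}$.
Expanding it amounts to choosing at most one transition at each time $k$.
After multiplication by the monomial of the initial state, the $y_s$ cancel exactly when these transitions form a run.
The run has to guess the advice, which is the string of digits of some $p$-adic integers $\beta_i$.
The guess is then checked by the factors
$$
(1+v_i)^{\beta_i}(1+w_i)^{-1-\beta_i}.
$$
We obtain in this way a dictionary between exponents and advice over any subfield of $\mathbf Q_p$ (theorem \ref{dictionary}).
Rational exponents give back the automatic sequences.
Algebraic exponents give sequences that lift to $P$-recursive sequences of ordinary integers, for example one whose odd terms have irrational density.

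Several ideas are borrowed.
Automata with advice, and their description by counting residuals, are studied in \cite{KRSZ12}.
Storing the history of a computation in digits, and testing it with Lucas' congruence, is the method of Jones and Matijasevi\v c in \cite{JonesMatijasevic84}.
Proposition \ref{diagauto} adapts the computation of \cite{DenefLipshitz87} and \cite{RowlandYassawi15} for rational functions.
The necessity of finite width is the easier half of the theorem.
It combines Bernstein's dimension count (\cite{Bernstein72}) with the matrix units that underlie Frobenius descent (see \cite{Berthelot00}).
The reduction of bounded solutions of $p$-adic differential equations was considered earlier by Christol in \cite{Christol86}, and by Matzat and van der Put in \cite{MatzatPut03}.
The latter also lift differential modules from characteristic $p$, but to equations whose coefficients are $p$-adic limits of rational functions; ours have polynomial coefficients.

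We write $\mathbf N = \{0, 1, \ldots\}$ and $|n| = n_1 + \cdots + n_d$ for $n \in \mathbf N^d$.
An \emph{array} is a function on $\mathbf N^d$.
We identify an array $u$ that has values in a ring with the series $\sum u(n)z^n$ in $z = (z_1, \ldots, z_d)$.
The coefficient of a monomial $\mu$ in a series $F$ is denoted by $[\mu]F$.

\section{Automata with advice}

We fix a prime $p$ and integers $a, d \geq 1$.
We set $A = \mathbf Z/p^a$ and $D_k = \{0, \ldots, p^k-1\}^d$.
We also fix a subfield $K$ of $\mathbf Q_p$ and write $K^\circ = K \cap \mathbf Z_p$.

A vector $\beta \in \mathbf Z_p^t$ has a unique expansion $\beta = \sum \beta[k]p^k$ with digits $\beta[k]$ in $C = \{0, \ldots, p-1\}^t$.
The shift $\sigma\beta = (\beta - \beta[0])/p$ preserves $(K^\circ)^t$.

\begin{dfn}
Let $u$ be an array with values in a finite set.
Its \emph{sections of level $k$} are the arrays $n \mapsto u(p^kn + r)$ for $r \in D_k$.
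Its \emph{width} is the supremum over $k$ of the number of distinct sections of level $k$.
\end{dfn}

Recall that $u$ is $p$-automatic if and only if the set of its sections of all levels is finite (see \cite{AlloucheShallit03}).

\begin{dfn} \label{auto}
An array $u$ with values in a finite set $B$ is \emph{$K$-automatic} if there exist a finite set $S$ of \emph{states}, an \emph{initial state} $\iota \in S$, an \emph{advice} $\beta \in (K^\circ)^t$, two maps
$$
\delta : S \times D_1 \times C \to S, \qquad \omega : S \times C \to B,
$$
and arrays $u_{k,s}$ for $k \in \mathbf N$ and $s \in S$, such that $u = u_{0,\iota}$ and
$$
u_{k,s}(pn + r) = u_{k+1,\, \delta(s, r, \beta[k])}(n), \qquad u_{k,s}(0) = \omega(s, \beta[k])
$$
for all $k$, $s$, all $n \in \mathbf N^d$ and all $r \in D_1$.
\end{dfn}

In other words, the automaton reads the digits of $n$ and of $\beta$ in parallel, starting with the least significant ones, and $u_{k,s}$ is what remains to be computed when it is in state $s$ at time $k$.
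The composite of a $K$-automatic array with a map of finite sets is again $K$-automatic.

It is harmless to let the automaton \emph{look ahead}.
Indeed, if we replace $\beta$ with $(\beta, \sigma\beta, \ldots, \sigma^\ell\beta)$, the new digit at time $k$ is the list $\beta[k], \ldots, \beta[k+\ell]$.
The definition is therefore unchanged if $\omega$ is allowed to depend on this list, for a fixed $\ell$.
For the same reason, with $\ell = 2$, we may always assume that there is a map $\omega_2 : S \times D_2 \times C \to B$ such that
\begin{equation} \label{twodigits}
u_{k,s}(r) = \omega_2(s, r, \beta[k]) \qquad (r \in D_2).
\end{equation}

\begin{prop} \label{width}
An array is $\mathbf Q_p$-automatic if and only if it has finite width.
It is $\mathbf Q$-automatic if and only if it is $p$-automatic.
\end{prop}

\textbf{Proof: }
In definition \ref{auto}, the sections of level $k$ of $u$ are among the $u_{k,s}$, so that the width is at most the number of states.
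Conversely, assume that $u$ has finite width $W$.
Let $S = \{1, \ldots, W\}$ and list the sections of level $k$ as $u_{k,1}, \ldots, u_{k,W}$, with repetitions if necessary.
For each $k$, there are maps $\delta_k : S \times D_1 \to S$ and $\omega_k : S \to B$ such that
$$
u_{k,s}(pn + r) = u_{k+1, \delta_k(s,r)}(n), \qquad u_{k,s}(0) = \omega_k(s).
$$
There are finitely many possible pairs of such maps.
For $t$ large, we can label them by distinct elements of $C$, and we let $\beta[k]$ be the label of the $k$-th pair.

The array $u_{k,s}$ of definition \ref{auto} only depends on $s$ and $\sigma^k\beta$.
When $\beta$ is rational, its digits are eventually periodic, and $u$ has finitely many sections.
Conversely, if the set $S$ of all sections of $u$ is finite, we take $u_{k,s} = s$ and $\beta = 0$.
$\quad \Box$

\section{Twisted diagonals}

If $Q$ is a polynomial over $\mathbf Z$ with constant term $1$ and $\alpha \in \mathbf Z_p$, then
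$$
Q^\alpha = \sum_{j \geq 0} \binom \alpha j (Q-1)^j
$$
is a power series over $\mathbf Z_p$, and each of its coefficients is a continuous function of $\alpha$.
We denote by $\varphi$ the substitution that raises all the variables to the power $p$.
Since $Q^p \equiv \varphi(Q)$ modulo $p$, we have
\begin{equation} \label{frob}
Q^{p^a\alpha} \equiv \varphi(Q)^{p^{a-1}\alpha} \pmod{p^a}, \qquad
Q^\alpha \equiv \prod_{k \geq 0} \varphi^k(Q)^{\alpha[k]} \pmod p.
\end{equation}
These congruences are clear for $\alpha \in \mathbf N$, and they follow in general by continuity.
For $Q = 1+v$, the second one is Lucas' congruence $\binom \alpha j \equiv \prod_k \binom{\alpha[k]}{j[k]}$.

\begin{dfn} \label{twisted}
Let $x = (x_1, \ldots, x_m)$ be \emph{auxiliary variables} with product $X = x_1 \cdots x_m$.
The \emph{diagonal} of a series $F(z,x)$ is the array
$$
\Delta F : n \mapsto [z^nX^{|n|}]F.
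$$
It is a \emph{twisted diagonal with exponents in $K$} if
$$
F = P \, Q_1^{\alpha_1} \cdots Q_t^{\alpha_t}
$$
with $P, Q_i \in \mathbf Z[z,x]$, $Q_i(0) = 1$ and $\alpha_i \in K^\circ$.
\end{dfn}

When $d = 1$, this is the usual diagonal of a series in $m+1$ variables.
Note that $-1$ is an admissible exponent, so that $P$ may be replaced with a quotient of polynomials over $\mathbf Z$ whose denominator has constant term $1$.

\begin{lem} \label{ring}
Twisted diagonals with exponents in $K$ form a ring under termwise addition and multiplication.
\end{lem}

\textbf{Proof: }
The constant array $1$ is the diagonal of $\prod (1-z_i)^{-1}$ with $m = 0$, and opposites are obtained by changing the sign of $P$.

Let $F(z,x)$ and $F'(z,x')$ be as in the definition, with disjoint sets of auxiliary variables.
We introduce $d$ more auxiliary variables $\xi_1, \ldots, \xi_d$ with product $\Xi$, and we set $z_i^* = z_i\Xi/\xi_i$.
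Since $(z^*)^n\xi^n = z^n\Xi^{|n|}$, we have
$$
\Delta\big(F(z^*,x)F'(\xi,x')\big)(n) = \Delta F(n) \, \Delta F'(n).
$$
This deals with products.

Applied with $F = \prod(1-z_i)^{-1}$, the same formula shows that any twisted diagonal can be written as $\Delta(R(z,x)G(x))$, where $R$ is a quotient of polynomials as above and $G = \prod Q_i(x)^{\alpha_i}$ does not involve $z$.
Let $\Delta(R'(z,x')G'(x'))$ be another one, and let $X'$ be the product of the variables $x'$.
Since $G$ and $G'$ have constant term $1$, the sum of the two arrays is the diagonal of
$$
\big(R(X'z, x) + R'(Xz, x')\big) \, G(x) \, G'(x'). \quad \Box
$$

A power series over a field of characteristic zero is \emph{$D$-finite} if its partial derivatives of all orders span a finite dimensional space over the field of rational functions.
Equivalently, it satisfies a nonzero linear differential equation with polynomial coefficients in each variable.
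We will use the following theorem of Lipshitz (\cite{Lipshitz88}): if $\sum c_{i_1, \ldots, i_r} x_1^{i_1} \cdots x_r^{i_r}$ is $D$-finite, then so is $\sum c_{i, i, i_3, \ldots, i_r} x_1^{i}x_3^{i_3} \cdots x_r^{i_r}$.

\begin{prop} \label{diagfinite}
A twisted diagonal with exponents in $K$ has coefficients in $K^\circ$ and is $D$-finite over $K$.
\end{prop}

\textbf{Proof: }
The first assertion is clear.
Let $\tau$ be a new variable.
The series $F(\tau z, x)$ is $D$-finite, because its derivatives are rational multiples of itself.
We apply Lipshitz's theorem to the pairs of variables $(\tau, x_1), \ldots, (\tau, x_m)$ in turn, and we see that
$$
g = \sum_n \Delta F(n) \, \tau^{|n|}z^n \in K[\tau][[z]]
$$
is $D$-finite.
For each $i$, it satisfies a nonzero equation $\sum_j c_j(z,\tau) \, \partial^j g/\partial z_i^j = 0$ with polynomial coefficients.
We may assume that $\tau - 1$ does not divide all the $c_j$, and then set $\tau = 1$.
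$\quad \Box$

\begin{prop} \label{diagauto}
The reduction modulo $p^a$ of a twisted diagonal with exponents in $K$ is $K$-automatic.
\end{prop}

\textbf{Proof: }
For $\gamma \in \mathbf Z_p^t$, we write $Q^\gamma = \prod Q_i^{\gamma_i}$.
Let $\beta = \sigma^{a-1}\alpha$ and $G_k = Q^{p^{a-1}\sigma^k\beta}$, seen as a series over $A$.
The vector $\alpha - p^{a-1}\beta$ belongs to $\mathbf N^t$, so that the reduction of $F$ is $\iota G_0$ for some polynomial $\iota$.
Moreover, \eqref{frob} gives
$$
G_k = Q^{p^{a-1}\beta[k]} \, \varphi(G_{k+1}).
$$
Let $\psi$ be the operator that sends a Laurent monomial to its $p$-th root when it has one, and to $0$ otherwise.
It satisfies $\psi(H\varphi(G)) = \psi(H)G$.
For a Laurent polynomial $s$ in $z$ and $x$ over $A$, we set
$$
u_{k,s}(n) = [z^nX^{|n|}] \, sG_k, \qquad \delta(s,r,c) = \psi\big(z^{-r}X^{-|r|}Q^{p^{a-1}c} \, s\big).
$$
Then $u_{k,s}(pn+r) = u_{k+1, \delta(s,r,\beta[k])}(n)$.

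Choose $N$ such that all the exponents occurring in $\iota$, and in the finitely many Laurent polynomials $z^{-r}X^{-|r|}Q^{p^{a-1}c}$, lie in $[-N,N]$.
The Laurent polynomials over $A$ with exponents in $[-N,N]$ form a finite set $S$, which is stable under $\delta$ because $2N/p \leq N$.
Finally, for $s \in S$, the element $u_{k,s}(0)$ is the value at $\sigma^k\beta$ of a continuous map $\mathbf Z_p^t \to A$ that only depends on $s$.
It is therefore a function of $s$ and $\beta[k], \ldots, \beta[k+\ell]$ for some fixed $\ell$, and we conclude by looking ahead.
$\quad \Box$

\section{Realization}

We now go from the machine to the formula.
The first lemma recognizes the runs among all choices of transitions.

\begin{lem} \label{runs}
Let $(y_s)_{s \in S}$ be a basis of a free abelian group, written multiplicatively, and set $y_\infty = 1$.
Let $T$ be a finite subset of $\mathbf N$.
For each $k \in T$, let $s_k \in S$ and $s'_k \in S \cup \{\infty\}$, and put
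$$
Y = \prod_{k \in T} \big(y_{s'_k}^p/y_{s_k}\big)^{p^k}.
$$
\begin{enumerate}
\item We have $Y = 1$ if and only if $T$ is empty.
\item For $s \in S$, we have $y_sY = 1$ if and only if $T = \{0, \ldots, L\}$ for some $L \geq 0$, and
$$
s_0 = s, \qquad s'_k = s_{k+1} \quad (k < L), \qquad s'_L = \infty.
$$
\end{enumerate}
\end{lem}

\textbf{Proof: }
If $k$ is the least element of $T$, then $Y$ is congruent to $y_{s_k}^{-p^k}$ modulo $p^{k+1}$-th powers.
This gives the first assertion.
In the second one, the condition is sufficient because the product telescopes.
Conversely, assume that $y_sY = 1$.
Working modulo $p$-th powers, we see that $0 \in T$ and $s_0 = s$.
Then $y_sY = (y_{s'_0}Y')^p$, where $Y'$ is the analogous product indexed by $T' = \{k \in \mathbf N : k+1 \in T\}$.
Hence $y_{s'_0}Y' = 1$.
If $s'_0 = \infty$, then $T'$ is empty by the first assertion.
Otherwise, we conclude by induction on the size of $T$.
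$\quad \Box$

Let $u$ be a $K$-automatic array with values in $\{0, \ldots, p-1\}$.
We use the notation of definition \ref{auto} and we assume that \eqref{twodigits} holds.
As auxiliary variables, we take one variable $x_s$ for each state $s$ and two variables $v_i$, $w_i$ for each coordinate of $\beta$.
We denote the product of all of them by $X$, and we introduce the monomials
$$
\zeta_j = z_jX, \qquad y_s = x_sX, \qquad \mu_c = \prod_{i=1}^t v_i^{c_i}w_i^{p-1-c_i} \quad (c \in C).
$$
Thus $\Delta F(n) = [\zeta^n]F$ for any series $F$.
The \emph{transition polynomial} of the automaton is
$$
Q = 1 + \sum_{s \in S} \sum_{c \in C} \frac 1{y_s\mu_c}
\left( \sum_{r \in D_1} \zeta^r \, y_{\delta(s,r,c)}^p + \sum_{r \in D_2 \setminus D_1} \omega_2(s,r,c) \, \zeta^r \right).
$$
The first inner sum lists the ordinary transitions.
The second one reads the last two digits at once and writes the output.

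This is indeed a polynomial with constant term $1$.
On the one hand, $y_s\mu_c$ divides $X^p$.
On the other hand, each monomial inside the parentheses is a multiple of $X^p$ different from $X^p$, because $y_{s'}^p = x_{s'}^pX^p$ for every state $s'$ and $|r| \geq p$ when $r \in D_2 \setminus D_1$.

\begin{prop} \label{formula}
The array $u$ is congruent modulo $p$ to the diagonal of
$$
F = \Big(y_\iota + \sum_{r \in D_1} u(r)\zeta^r\Big) \; Q^{1/(1-p)} \; \prod_{i=1}^t (1+v_i)^{\beta_i}(1+w_i)^{-1-\beta_i}.
$$
\end{prop}

\textbf{Proof: }
The monomials $\zeta_j$, $y_s$, $v_i$, $w_i$ are multiplicatively independent.
To see this, consider a relation between them.
The exponents of the variables $z_j$ show that it does not involve the $\zeta_j$.
If $y_s$ occurs with exponent $e_s$, the variable $x_s$ gives $e_s + \sum_{s'} e_{s'} = 0$ for all $s$, which forces $e_s = 0$.
Only the variables $v_i$ and $w_i$ remain, and the relation is trivial.
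We may therefore compute $[\zeta^n]F$ by considering the exponents of these four kinds of monomials separately.

All the digits of $1/(1-p)$ are equal to $1$, so that \eqref{frob} gives
$$
Q^{1/(1-p)} \equiv \prod_{k \geq 0} \varphi^k(Q) \pmod p.
$$
A term of this product is obtained by choosing a finite set $T \subset \mathbf N$ and, for each $k \in T$, a summand of $Q-1$, indexed by some $(s_k, c_k, r_k) \in S \times C \times D_2$.
We set $s'_k = \delta(s_k, r_k, c_k)$ if $r_k \in D_1$, and $s'_k = \infty$ otherwise.
The monomial of this term is
$$
Y \, \prod_{k \in T} (\zeta^{r_k}/\mu_{c_k})^{p^k},
$$
with $Y$ as in lemma \ref{runs}.

Assume first that we pick $u(r)\zeta^r$ in the first factor of $F$.
To contribute to $[\zeta^n]F$, we need $Y = 1$.
Then $T$ is empty and we must pick the constant term in the last factor.
The total contribution is $u(n)$ if $n \in D_1$, and $0$ otherwise.

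Assume now that we pick $y_\iota$, so that we need $y_\iota Y = 1$.
By the lemma, $T = \{0, \ldots, L\}$, the vectors $r_0, \ldots, r_{L-1}$ belong to $D_1$, the vector $r_L$ belongs to $D_2 \setminus D_1$, and
$$
s_0 = \iota, \qquad s_{k+1} = \delta(s_k, r_k, c_k) \quad (k < L).
$$
We also need $n = \sum_{k \leq L} p^kr_k$.
This is impossible if $n \in D_1$.
Otherwise, it determines $L$, by $p^{L+1} \leq \max_j n_j < p^{L+2}$, and then it determines all the $r_k$.

It remains to sum over $c_0, \ldots, c_L$.
In the last factor of $F$, we have to pick the monomial $\prod_k \mu_{c_k}^{p^k}$.
The digits of $-1-\beta_i$ are the $p-1-\beta_i[k]$.
By Lucas' congruence, the coefficient of this monomial is congruent to
$$
\prod_{i=1}^t \prod_{k=0}^L \binom{\beta_i[k]}{c_{k,i}} \binom{p-1-\beta_i[k]}{p-1-c_{k,i}}.
$$
This is $1$ if $c_k = \beta[k]$ for all $k \leq L$, and $0$ otherwise.
Only one term survives, and its states are those of the run of the automaton on $n$.
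Its coefficient is
$$
\omega_2(s_L, r_L, \beta[L]) = u_{L,s_L}(r_L) = u(n). \quad \Box
$$

Note that $Q$ only depends on the automaton.
The advice enters through the exponents, and through the finitely many values $u(r)$ in the first factor.

\begin{thm} \label{dictionary}
An array with values in $A$ is $K$-automatic if and only if it is the reduction of a twisted diagonal with exponents in $K$.
\end{thm}

\textbf{Proof: }
One direction is proposition \ref{diagauto}.
Conversely, let $u$ be $K$-automatic.
For $0 \leq b < p^a$, the characteristic function $\chi_b$ of the set where $u$ takes the value $b$ is $K$-automatic.
By proposition \ref{formula}, it is congruent modulo $p$ to a twisted diagonal $h_b$ with exponents in $K$.
Then $h_b(n)^{p^{a-1}} \equiv \chi_b(n)$ modulo $p^a$, and therefore
$$
u(n) \equiv \sum_b b \, h_b(n)^{p^{a-1}} \pmod{p^a}.
$$
The right hand side is a twisted diagonal with exponents in $K$ by lemma \ref{ring}.
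$\quad \Box$

If we do not need to control the field of the exponents, a linear version of the construction uses fewer variables.

\begin{prop} \label{linear}
Let $u$ be an array over $\mathbf F_p$ and $m \geq 1$.
Assume that, for each $k$, the sections of level $k$ span a vector space $V_k$ of dimension at most $m$.
Then $u$ is the reduction of a twisted diagonal with $m$ auxiliary variables and exponents in $\mathbf Q_p$.
\end{prop}

\textbf{Proof: }
Let $S = \{1, \ldots, m\}$.
We choose generators $(u_{k,s})_{s \in S}$ of $V_k$ with $u_{0,1} = u$, and we write
$$
u_{k,s}(pn+r) = \sum_{s' \in S} M_k(s,r,s') \, u_{k+1,s'}(n) \qquad (r \in D_1).
$$
We lift elements of $\mathbf F_p$ to $\{0, \ldots, p-1\}$.
With $X = x_1 \cdots x_m$, and $\zeta_j$ and $y_s$ as before, we consider
$$
Q_k = 1 + \sum_{s \in S} \frac 1{y_s} \left( \sum_{r \in D_1} \sum_{s' \in S} M_k(s,r,s') \, \zeta^r y_{s'}^p + \sum_{r \in D_2 \setminus D_1} u_{k,s}(r) \, \zeta^r \right).
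$$
These are polynomials with constant term $1$, and only finitely many of them are distinct.
For each $Q$ among them, let $\alpha_Q$ be the sum of the $p^k$ such that $Q_k = Q$.
Then $\prod_Q Q^{\alpha_Q} \equiv \prod_k \varphi^k(Q_k)$ modulo $p$.
We expand
$$
F = \Big(y_1 + \sum_{r \in D_1} u(r)\zeta^r\Big) \prod_Q Q^{\alpha_Q}
$$
and apply lemma \ref{runs} as in the proof of proposition \ref{formula}.
We find $\Delta F(n) \equiv u(n)$ when $n \in D_1$.
Otherwise, with $n = \sum_{k \leq L} p^kr_k$ as above, we find
$$
\Delta F(n) \equiv \sum_{s_0 = 1, \, s_1, \ldots, s_L} \Big(\prod_{k < L} M_k(s_k, r_k, s_{k+1})\Big) u_{L,s_L}(r_L) \equiv u(n) \pmod p. \quad \Box
$$

\section{Holonomic series}

We turn to the passage from the equations to the machine.
For $j \in \mathbf N^d$, the divided derivative $\partial^{[j]}$ is defined by $\partial^{[j]}z^n = \binom nj z^{n-j}$.
It acts on power series over any commutative ring.
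We denote by $\mathcal D_N$ the additive group generated by the operators $z^i\partial^{[j]}$ with $|i|, |j| \leq N$.

If $M$ is a finite $A$-module, we write $\mathrm{rk}\, M$ for its minimal number of generators.
This is the dimension of $M/pM$, and also that of the kernel of $p$ on $M$.
It is therefore additive on direct sums, and it does not increase when we pass to a submodule or to a quotient.

\begin{dfn}
A series $u \in A[[z]]$ is \emph{holonomic} if there is a constant $\kappa$ such that $\mathrm{rk}\,(\mathcal D_Nu) \leq \kappa N^d$ for all $N \geq 1$.
\end{dfn}

For $a = 1$, this is the growth condition used by Bavula (\cite{Bavula09}) and Lyubeznik (\cite{Lyubeznik11}) for modules over the full ring of differential operators in characteristic $p$.

\begin{prop} \label{reduction}
If $f \in K^\circ[[z]]$ is $D$-finite over $K$, its reduction $u$ modulo $p^a$ is holonomic.
When $f \in \mathbf Z[[z]]$, the constant $\kappa$ can be chosen independently of $p$ and $a$.
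\end{prop}

\textbf{Proof: }
We may assume that $f \neq 0$.
Let $g_1 = f, g_2, \ldots, g_\rho$ be a basis over $K(z)$ of the span of the derivatives of $f$.
Choose an integer $e$ and a nonzero polynomial $H$ of degree at most $e$ such that every $H \, \partial g_l/\partial z_i$ is a combination of $g_1, \ldots, g_\rho$ with polynomial coefficients of degree at most $e$.
By induction on $|j|$, the series $H^{|j|}\partial^{[j]}f$ is such a combination with coefficients of degree at most $e|j|$.
The same then holds for the elements of $H^N\mathcal D_Nf$, with coefficients of degree at most $(e+1)N$.
Thus $\mathcal D_Nf$ spans over $K$ a space of dimension at most $\kappa N^d$, with $\kappa = \rho(e+2)^d$.

The $\mathbf Z_p$-module generated by $\mathcal D_Nf$ is finitely generated and torsion free.
It is therefore free of rank at most $\kappa N^d$, and it maps onto $\mathcal D_Nu$.
For the last assertion, we take $K = \mathbf Q$.
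$\quad \Box$

\begin{prop} \label{descent}
Let $u \in A[[z]]$ be holonomic with constant $\kappa$, and let $V_k$ be the $A$-module generated by its sections of level $k$.
Then
$$
\mathrm{rk}\, V_k \leq \kappa \, (a+2)^d d^d.
$$
In particular, $u$ has finite width.
\end{prop}

\textbf{Proof: }
Let $q = p^k$ and let $E$ be the shift operator on sequences.
We have $(E-1)^q \equiv E^q - 1$ modulo $p$, so that $(E-1)^{aq}$ kills every $q$-periodic sequence over $A$.
By Newton's interpolation formula, such a sequence is a linear combination of the sequences $n \mapsto \binom nj$ with $j < aq$.
Now, the operator $z^j\partial^{[j]}$ multiplies $z^n$ by $\binom nj$.
Taking a product over the $d$ variables, we see that for $r \in D_k$, the projection $\pi_r$ of $A[[z]]$ onto the terms whose exponent is congruent to $r$ modulo $q$ is given by an element of $\mathcal D_{adq}$.

Let $u_r$ be the section $n \mapsto u(qn+r)$ and $\mathbf q = (q, \ldots, q)$.
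For $r, r' \in D_k$, we have
$$
z^{\mathbf q + r'}\varphi^k(u_r) = z^{\mathbf q + r' - r} \, \pi_r(u) \in \mathcal D_{(a+2)dq} \, u.
$$
Thus $\mathcal D_{(a+2)dq} \, u$ contains the $q^d$ modules $z^{\mathbf q + r'}\varphi^k(V_k)$.
Each of them is isomorphic to $V_k$.
Their sum is direct, because their exponents lie in distinct classes modulo $q$.
Hence
$$
q^d \, \mathrm{rk}\, V_k \leq \kappa \big((a+2)dq\big)^d.
$$
Since $A$ is finite, the cardinality of $V_k$ is bounded as well.
$\quad \Box$

\section{Algebraic exponents}

In this section, $d = 1$.
A sequence is \emph{$P$-recursive} if it satisfies a nonzero linear recurrence with polynomial coefficients.
This happens if and only if its generating series is $D$-finite, and such sequences are stable under termwise sums and products (\cite{Stanley80}).

A twisted diagonal with algebraic exponents has algebraic coefficients, usually with large denominators.
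We can remove these denominators and come down to $\mathbf Q$ without changing the reduction.

\begin{prop} \label{integers}
Assume that $K \subset \mathbf Q_p$ is a number field.
Then every $K$-automatic sequence over $A$ is the reduction of a $P$-recursive sequence of integers.
\end{prop}

\textbf{Proof: }
By theorem \ref{dictionary}, the sequence is the reduction of some $h = \Delta(P\prod Q_i^{\alpha_i})$ with $\alpha_i \in K^\circ$.
Let $M$ be the total number of variables, including $z$.
Since the $Q_i - 1$ have no constant term, $h(n)$ is a $\mathbf Z$-linear combination of products $\prod_i \binom{\alpha_i}{j_i}$ with $\sum j_i \leq Mn$.

Let $\mathcal O$ be the ring of integers of $K$ and $\mathfrak p$ the prime defined by the embedding of $K$ into $\mathbf Q_p$, so that $K_{\mathfrak p} = \mathbf Q_p$.
The $\alpha_i$ are integral at $\mathfrak p$.
By the Chinese remainder theorem, there exists $b \in \mathcal O$ such that $b \equiv 1$ modulo $\mathfrak p^a$, all the $b\alpha_i$ belong to $\mathcal O$, and $b/p^a$ is integral at each prime above $p$ other than $\mathfrak p$.
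We then have
$$
b^{Mn}(Mn)! \, h(n) \in \mathcal O.
$$
Now let
$$
g(n) = \prod_{j=1}^{Mn} (1 + p^aj).
$$
This is a $P$-recursive sequence of integers congruent to $1$ modulo $p^a$.
Moreover,
$$
\frac{g(n)}{(Mn)!} = p^{aMn}\binom{Mn + p^{-a}}{Mn}
$$
belongs to $\mathbf Z_\ell$ for every prime $\ell \neq p$.
Also, $b^{Mn}/(Mn)!$ is integral at the primes above $p$ other than $\mathfrak p$.
It follows that
$$
h'(n) = b^{2Mn}g(n)h(n) = \frac{b^{Mn}g(n)}{(Mn)!} \cdot b^{Mn}(Mn)! \, h(n)
$$
is integral at every prime other than $\mathfrak p$.
At $\mathfrak p$, it is integral and congruent to $h(n)$ modulo $p^a$.

Therefore, $U(n) = \mathrm{Tr}_{K/\mathbf Q}(b \, h'(n))$ is an integer.
The sequence $U$ is $P$-recursive, because it is the sum of the conjugates of a $P$-recursive sequence over $K$.
Finally, the trace is the sum of the local traces at the primes above $p$.
The one at $\mathfrak p$ is congruent to $h(n)$ modulo $p^a$, and the others are divisible by $p^a$ thanks to the factor $b$.
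$\quad \Box$

Cobham showed in \cite{Cobham72} that, when a value of an automatic sequence has a natural density, this density is rational.
The corresponding statement for $P$-recursive sequences is false.

\begin{cor} \label{density}
If $\alpha \in \mathbf Z_p$ is algebraic, there is a $P$-recursive sequence of integers $U$ such that
$$
U(n) \equiv \alpha[\mathrm{ord}_p(n)] \pmod p \qquad (n \geq 1).
$$
In particular, there is a $P$-recursive sequence of integers whose odd terms have an irrational natural density.
\end{cor}

\textbf{Proof: }
We take $\beta = \alpha$ and $S = \{\iota\} \cup \mathbf F_p$.
For $s \in \mathbf F_p$, we let $u_{k,s}$ be the constant sequence $s$.
We set $u_{k,\iota}(0) = 0$ and $u_{k,\iota}(n) = \alpha[k + \mathrm{ord}_p(n)]$ for $n \geq 1$.
The automaton stays in the state $\iota$ as long as it reads zeros in $n$.
At the first nonzero digit, it moves to the state given by the current digit of $\alpha$, and it remains there.
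Thus $u_{0,\iota}$ is $\mathbf Q(\alpha)$-automatic and the proposition applies.

When $p = 2$, the odd terms of $U$ have density $\sum \alpha[k]2^{-k-1}$.
If $\alpha \in \mathbf Z_2$ is a square root of $-7$, its digits are not eventually periodic, and this real number is irrational.
$\quad \Box$

\section{The lifting theorem}

We now take $K = \mathbf Q_p$ and put the three descriptions together.

\begin{thm} \label{main}
For a series $u \in (\mathbf Z/p^a)[[z_1, \ldots, z_d]]$, the following are equivalent:
\begin{enumerate}
\item $u$ is the reduction of a $D$-finite series with coefficients in $\mathbf Z_p$;
\item $u$ is holonomic;
\item $u$ has finite width, that is, it is produced by a finite automaton with advice;
\item $u$ is the reduction of a twisted diagonal with exponents in $\mathbf Z_p$.
\end{enumerate}
Moreover, the exponents can be chosen rational if and only if $u$ is $p$-automatic.
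\end{thm}

\textbf{Proof: }
Condition 1 implies condition 2 by proposition \ref{reduction}, and condition 2 implies condition 3 by proposition \ref{descent}.
Condition 3 implies condition 4 by proposition \ref{width} and theorem \ref{dictionary}.
Condition 4 implies condition 1 by proposition \ref{diagfinite}.
The last assertion follows from proposition \ref{width} and theorem \ref{dictionary} with $K = \mathbf Q$.
$\quad \Box$

In particular, every holonomic series over $\mathbf F_p$ lifts to a solution of differential equations with polynomial coefficients in characteristic zero.

In practice, the criterion is easy to apply.
The characteristic function of any set of powers of $2$ has width at most $3$ for $p = 2$: a section with $r \neq 0$ is either zero or the characteristic function of $\{0\}$.
There is therefore a $P$-recursive sequence of $2$-adic integers whose $n$-th term is odd exactly when $n = 2^\ell$ with $\ell$ prime.

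On the other hand, let $\Sigma \subset \mathbf N$ be an infinite set whose gaps tend to infinity, and assume that its characteristic function has finite width $W$.
Two classes modulo $p^k$ that both meet $\Sigma$ infinitely often give distinct sections, since otherwise $\Sigma$ would contain infinitely many pairs at distance less than $p^k$.
Hence $\Sigma$ has at most $W$ accumulation points in $\mathbf Z_p$.
It follows that no $P$-recursive sequence of $2$-adic integers has its odd terms exactly at the powers of $3$.

\begin{cor}
For $f \in \mathbf Z_p[[z]]$, the following are equivalent, limits being taken for uniform convergence of the coefficients:
\begin{enumerate}
\item $f$ is a limit of $D$-finite series over $\mathbf Z_p$;
\item $f$ is a limit of twisted diagonals;
\item the reduction of $f$ modulo $p^a$ has finite width for every $a$.
\end{enumerate}
In particular, every $D$-finite series over $\mathbf Z_p$ is a limit of twisted diagonals.
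\end{cor}

\textbf{Proof: }
Apply the theorem for each $a$.
$\quad \Box$

\begin{cor}
If $f \in \mathbf Z[[z]]$ is $D$-finite, there exists an integer $m$ such that, for every prime $p$, the series $f$ is congruent modulo $p$ to a twisted diagonal with $m$ auxiliary variables and exponents in $\mathbf Z_p$.
\end{cor}

\textbf{Proof: }
By propositions \ref{reduction} and \ref{descent} with $a = 1$, the dimension of $V_k$ is bounded independently of $k$ and $p$.
We may then apply proposition \ref{linear}.
$\quad \Box$

These results are local at $p$, and they leave two global questions open.
First, the reductions of $P$-recursive sequences of ordinary integers form a countable subclass of the sequences of finite width.
By proposition \ref{integers}, it contains all the sequences with algebraic advice, and we do not know whether it contains others.
Second, for a $D$-finite series with integer coefficients and positive radius of convergence, Christol's conjecture predicts that the exponents can be chosen rational for almost all $p$.
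Our arguments make no use of the archimedean size of the coefficients, and they do not prove this.

\end{document}
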